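\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\Co}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{Problem}{Index Problem}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\begin{document}

\title[Index of Toeplitz Operators]{Index of Toeplitz Operators on Strongly Pseudoconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical fact of the index theory on strongly pseudoconvex domains in $\Co^n$, $n\ge 2$, is that Fredholm Toeplitz operators with continuous scalar symbols have index zero. We show that this fails for bounded symbols, even with a single point of discontinuity. On the Hardy and Bergman spaces of every smoothly bounded strongly pseudoconvex domain, each integer is the index of a Toeplitz operator whose symbol is scalar, unimodular and real analytic outside a finite set. For a natural class of such symbols we find the Fredholm criterion, the index and both defect numbers. As an application, every pair of defect numbers occurs on the ball.
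\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\Co^n$ be a bounded strongly pseudoconvex domain with $C^\infty$ boundary. Its Hardy space $H^2$ is the closure in $L^2(\partial\Omega)$ of the algebra $A(\Omega)$ of functions holomorphic in $\Omega$ and continuous on $\bar\Omega$. A function $\varphi\in L^\infty(\partial\Omega)$ defines the {\em Toeplitz operator} $T_\varphi h:=P(\varphi h)$ on $H^2$, where $P$ is the orthogonal projection onto $H^2$. This paper is concerned with the possible values of the index of $T_\varphi$.

Recall that a Hilbert space operator $T$ is {\em Fredholm} if its range is closed and its {\em defect numbers} $\dim\ker T$ and $\dim\coker T$ are finite. Their difference is the {\em index} $\ind T$. For the unit disk and a continuous nonvanishing symbol, the index is minus the winding number of the symbol. The theory of Widom and of Gohberg and Krupnik extends this formula to symbols with jumps, see \cite[Ch.\,5]{BoS}.

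For $n\ge 2$, continuous symbols were studied by Venugopalkrishna \cite{V}, Coburn \cite{C} and Boutet de Monvel \cite{BM}. Matrix symbols can have any index, but for scalar symbols the index is zero. (On the sphere this is so because a continuous nonvanishing function has a continuous logarithm.) Davie and Jewell \cite{DJ} investigated how much of the one-variable theory survives for arbitrary bounded symbols on the sphere. Fredholm theory was developed for symbols in $H^\infty+C$, see \cite{DJ}, \cite{M1}, \cite{J}, and for a class of piecewise continuous symbols on the ball, see \cite{M2}. These works leave the following basic question.

\begin{Problem}
Let $n\ge 2$ and let $\varphi\in L^\infty(\partial\Omega)$ be a scalar function such that $T_\varphi$ is Fredholm on $H^2$. Must $\ind T_\varphi$ be zero?
\end{Problem}

As far as we know, the answer has not been known even for the sphere in $\Co^2$. We prove that it is negative for every $\Omega$. The simplest example is the symbol
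\begin{equation}\label{simple}
\varphi(z)=\Bigl(\frac{1-\bar z_1}{1-z_1}\Bigr)^{\beta},\qquad n<2\beta<n+1,
\end{equation}
on the unit sphere. It is unimodular and real analytic outside one point. The operator $T_\varphi$ is surjective and its kernel is spanned by $(1-z_1)^{\beta-n}$, so its index is $1$. In general, the index of the operators considered here is a sum of local terms, each of which counts holomorphic jets at a point of discontinuity.

The proofs apply equally to the Bergman space. On the Bergman space of the ball, Toeplitz operators are dense in the algebra they generate, by a theorem of Xia \cite{X}. This offers a soft route to examples, with no control of the symbol. On the Hardy space that route is not available, as Toeplitz operators form a closed subspace there.

Our symbols are modelled on the canonical jump functions of the one-variable theory (also called pure Fisher--Hartwig jumps), and we use the same formal factorization, see \cite[Ch.\,5]{BoS}. To make the formal inverse bounded, we subtract a Taylor polynomial from the reproducing kernel. This device is familiar from the theory of the Laplacian in weighted spaces, see McOwen \cite{Mc}. We also use the description of the kernel due to Fefferman \cite{F} and to Boutet de Monvel and Sj\"ostrand \cite{BS}, and an argument of Bell \cite{B}.\smallskip

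Here is the plan of the paper.\smallskip

Section 2 contains the main results. Theorem \ref{one} treats symbols with one singular point. Theorems \ref{index} and \ref{defect} give the Fredholm criterion, the index and the defect numbers for finitely many singular points.\smallskip

In Section 3 we deduce that every integer is an index (Corollary \ref{all}), work out the case of the ball, and realize there all pairs of defect numbers (Corollary \ref{pairs}).\smallskip

Section 4 collects auxiliary results, and the main statements are proved in Sections 5--7.

\section{Index and Defect Numbers}

\subsection{Support Functions}
From now on $n\ge 2$, and $\rho$ is a smooth strictly plurisubharmonic defining function of $\Omega$ on a neighbourhood of $\bar\Omega$. We treat two cases at once:
\begin{itemize}
\item[(H)] $X:=\partial\Omega$, $\mu$ is the surface measure, $\HH$ is the Hardy space, and $\nu:=n$;
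\item[(B)] $X:=\Omega$, $\mu$ is the Lebesgue measure, $\HH$ is the Bergman space of square integrable holomorphic functions, and $\nu:=n+1$.
\end{itemize}
We write $L^2:=L^2(X,\mu)$, denote by $P$ the orthogonal projection onto $\HH$, and set $T_\varphi h:=P(\varphi h)$. Elements of $\HH$ are regarded as holomorphic functions on $\Omega$. The reproducing kernel $K(z,\zeta)$ of $\HH$ is holomorphic in $z$ and antiholomorphic in $\zeta$. It extends smoothly to $\bar\Omega\times\bar\Omega$ outside the diagonal of $\partial\Omega\times\partial\Omega$, see Theorem \ref{FBS} below.

A {\em support function} at $p\in\partial\Omega$ is a function $\Phi$, holomorphic near $\bar\Omega$, such that $\Phi(p)=0$ and, for some $c>0$,
\begin{equation}\label{support}
\re\Phi(z)\ge c\bigl(|\rho(z)|+|z-p|^2\bigr),\qquad z\in\bar\Omega .
\end{equation}
For the unit ball one can take $\Phi(z)=1-\langle z,p\rangle$. The next fact is well known (cf. \cite[Ch.\,VI]{R}); its proof is recalled in Section 4.1.

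\begin{Prop}\label{exist}
Support functions exist at every point of $\partial\Omega$.
\end{Prop}

Condition \eqref{support} forces $d\re\Phi(p)=-\kappa\, d\rho(p)$ for some $\kappa>0$, that is,
\begin{equation}\label{dPhi}
d\Phi(p)=-2\kappa\,\partial\rho(p).
\end{equation}
So we can choose complex affine functions $w_1,\dots,w_{n-1}$ vanishing at $p$ which, together with $w_n:=\Phi$, form local coordinates at $p$. Near $p$, the derivatives $\partial^\alpha$ and $\bar\partial^\alpha$ always refer to these coordinates. For $\alpha\in\Z_+^n$, where $\Z_+:=\{0,1,2,\dots\}$, we set
\[
[\alpha]:=\alpha_1+\dots+\alpha_{n-1}+2\alpha_n,\qquad
K_\alpha(z):=\frac{1}{\alpha!}\,\bar\partial_\zeta^{\alpha}K(z,\zeta)\Big|_{\zeta=p}.
\]
Each $K_\alpha$ is holomorphic in $\Omega$ and smooth on $\bar\Omega\setminus\{p\}$. For real $x$, let
\[
N(x):=\#\{\alpha\in\Z_+^n\,:\,[\alpha]<x\}.
\]
Thus $N(x)=0$ for $x\le 0$ and $N(x)=1$ for $0<x\le 1$.

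\subsection{Symbols with One Singular Point}
For real $\beta$ we use the principal branch of $\Phi^\beta$ and define
\begin{equation}\label{ubeta}
u_\beta:=\overline{\Phi^\beta}\big/\Phi^\beta=e^{-2i\beta\arg\Phi},\qquad |\arg\Phi|\le\frac{\pi}{2}.
\end{equation}
This function is unimodular, and it is real analytic near $\bar\Omega\setminus\{p\}$. We call $\beta$ {\em critical} if $2|\beta|-\nu\in\Z_+$.

\begin{Th}\label{one}
Let $\beta>0$.
\begin{itemize}
\item[(a)] If $\beta$ is not critical, then $T_{u_\beta}$ is surjective and the functions $\Phi^\beta K_\alpha$ with $[\alpha]<2\beta-\nu$ form a basis of its kernel. In particular, $T_{u_\beta}$ is Fredholm and
\[
\ind T_{u_\beta}=N(2\beta-\nu).
\]
\item[(b)] If $\beta$ is critical, then $T_{u_\beta}$ is not Fredholm.
\end{itemize}
\end{Th}

\begin{Rem}
(1) Negative exponents are covered as well, since $T_{u_{-\beta}}=T_{u_\beta}^*$.\smallskip

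\noindent (2) For $\nu<2\beta<\nu+1$ the index is $1$. This answers the Index Problem with the least possible number of discontinuities.
\end{Rem}

\subsection{Symbols with Several Singular Points}
Let $p_1,\dots,p_m\in\partial\Omega$ be distinct points with support functions $\Phi_1,\dots,\Phi_m$, and let $\beta_1,\dots,\beta_m$ be nonzero real numbers. Consider the symbol
\begin{equation}\label{phi}
\varphi:=\prod_{j=1}^m e^{-2i\beta_j\arg\Phi_j}.
\end{equation}

\begin{Th}\label{index}
The operator $T_\varphi$ is Fredholm if and only if none of the $\beta_j$ is critical. In this case
\[
\ind T_\varphi=\sum_{j=1}^m\operatorname{sgn}(\beta_j)\,N(2|\beta_j|-\nu).
\]
\end{Th}

Unlike the index, the defect numbers depend on the position of the points. Denote by $K_{j,\alpha}$ the function $K_\alpha$ associated with $p_j$, and set
\[
J_\pm:=\{(j,\alpha)\,:\,\pm\beta_j>0,\ [\alpha]<2|\beta_j|-\nu\},\qquad
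\mathbf K:=\bigl(\partial^\gamma K_{j,\alpha}(p_k)\bigr)_{(k,\gamma)\in J_-,\,(j,\alpha)\in J_+}.
\]
If $J_+$ or $J_-$ is empty, the rank of the matrix $\mathbf K$ is taken to be zero.

\begin{Th}\label{defect}
If none of the $\beta_j$ is critical, then
\[
\dim\ker T_\varphi=\#J_+-\rank\mathbf K,\qquad \dim\coker T_\varphi=\#J_--\rank\mathbf K .
\]
In particular, $T_\varphi$ is invertible if and only if $\#J_+=\#J_-=\rank\mathbf K$.
\end{Th}

\section{Applications and Examples}

\subsection{Operators with Prescribed Index}

\begin{Cor}\label{all}
Let $l\in\Z$. In each of the cases {\rm (H)} and {\rm (B)} the following statements hold.
\begin{itemize}
\item[(a)] There is a unimodular scalar symbol $\varphi$, real analytic near $\bar\Omega$ minus $|l|$ boundary points, such that $T_\varphi$ is Fredholm of index $l$. The operator is surjective if $l\ge 0$ and injective if $l\le 0$.
\item[(b)] For every open set $U\subset\Co^n$ meeting $\partial\Omega$ there is a unimodular scalar symbol, smooth on $\bar\Omega$ minus $|l|$ boundary points and equal to $1$ outside $U$, whose Toeplitz operator is Fredholm of index $l$.
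\end{itemize}
\end{Cor}

\subsection{The Unit Ball}
For the unit ball, $K(z,\zeta)$ is a positive constant times $(1-\langle z,\zeta\rangle)^{-\nu}$.

\begin{Ex}
Take $p=(1,0,\dots,0)$ and $w=(z_2,\dots,z_n,1-z_1)$, and write $z':=(z_2,\dots,z_n)$. For $\alpha=(\gamma,j)\in\Z_+^{n-1}\times\Z_+$, the function $K_\alpha$ is a nonzero multiple of $(z')^\gamma z_1^j(1-z_1)^{-\nu-|\gamma|-j}$. Hence for noncritical $\beta>0$ the kernel of $T_{u_\beta}$ has the basis
\[
(z')^\gamma z_1^{\,j}\,(1-z_1)^{\beta-\nu-|\gamma|-j},\qquad |\gamma|+2j<2\beta-\nu .
\]
This includes example \eqref{simple}. On the sphere in $\Co^2$ the index is $0$ for $0<\beta<1$. It takes the values $1,2,4,6,9,\dots$ after $\beta$ passes $1,\frac32,2,\frac52,3,\dots$, respectively.
\end{Ex}

On the circle, Coburn's lemma says that one of the two defect numbers of a Fredholm Toeplitz operator vanishes, see \cite[Ch.\,2]{BoS}. In higher dimensions they satisfy no restriction at all.

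\begin{Cor}\label{pairs}
Let $\Omega$ be the unit ball, $k,l\in\Z_+$ and $\nu<2\beta<\nu+1$. The Toeplitz operator with symbol
\[
\Bigl(\frac{1-\bar z_1^{\,k+1}}{1-z_1^{k+1}}\Bigr)^{\beta}\,
\Bigl(\frac{1-z_2^{l+1}}{1-\bar z_2^{\,l+1}}\Bigr)^{\beta}
\]
is Fredholm, with kernel of dimension $k$ and cokernel of dimension $l$.
\end{Cor}

\section{Auxiliary Results}
We write $a\lesssim b$ if $a\le Cb$ with a constant $C$ that may depend on $\Omega$, the support functions, the exponents and the orders of differentiation. If $g\in A(\Omega)$, then multiplication by $g$ preserves $\HH$ and multiplication by $\bar g$ preserves $\HH^\perp$. Therefore
\begin{equation}\label{alg}
P(\bar gPv)=P(\bar gv),\qquad T_{\bar g}T_a=T_{\bar ga},\qquad T_aT_g=T_{ag}
\end{equation}
for $v\in L^2$ and $a\in L^\infty(X)$.

\subsection{Proof of Proposition \ref{exist}}
Let
\[
L(z):=-2\sum_j\rho_{z_j}(p)(z_j-p_j)-\sum_{j,k}\rho_{z_jz_k}(p)(z_j-p_j)(z_k-p_k),
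\]
where, in this formula only, $p_j$ are the coordinates of $p$. By Taylor's formula, $\re L\ge-\rho+c|z-p|^2$ on a ball $U$ centred at $p$. Take $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near $p$.

The form $L^{-1}\bar\partial\chi$ is smooth and $\bar\partial$-closed on a small pseudoconvex neighbourhood of $\bar\Omega$. Solve $\bar\partial b=-L^{-1}\bar\partial\chi$ there, and add a constant so that $\re b\ge1$ on $\bar\Omega$. Then $g:=\chi/L+b$ is holomorphic near $\bar\Omega\setminus\{p\}$, and $\re g\ge 1$ on this set. The function $\Phi:=1/g$ has positive real part on $\bar\Omega\setminus\{p\}$. Near $p$ it equals $L/(1+bL)$, so it is holomorphic there and satisfies $\re\Phi\ge|1+bL|^{-2}\re L$ on the nearby part of $\bar\Omega$. This gives \eqref{support}.\qed

\subsection{Estimates of the Reproducing Kernel}
We use the following theorem in both cases (H) and (B).

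\begin{Th}[\cite{F}, \cite{BS}]\label{FBS}
There exist $A,B,\psi\in C^\infty(\Co^n\times\Co^n)$ and $c>0$ such that
\begin{itemize}
\item[(1)] $\re\psi(z,\zeta)\ge c\bigl(|\rho(z)|+|\rho(\zeta)|+|z-\zeta|^2\bigr)$ on $\bar\Omega\times\bar\Omega$;
\item[(2)] for $q\in\partial\Omega$ we have $\psi(q,q)=0$, and the differentials of $\psi$ at $(q,q)$ in the first and second variables are $-\partial\rho(q)$ and $-\bar\partial\rho(q)$;
\item[(3)] $K=A\psi^{-\nu}+B\log\psi$ on $\Omega\times\Omega$.
\end{itemize}
\end{Th}

(Near the boundary diagonal, $\psi$ is an almost analytic extension of $-\rho$.) It follows that every derivative $D^k$ of order $k\ge0$ satisfies
\begin{equation}\label{crude}
|D^kK(z,\zeta)|\lesssim\bigl(|\rho(z)|+|\rho(\zeta)|\bigr)^{-\nu-k}.
\end{equation}
In particular,
\begin{equation}\label{growth}
|h(z)|\le\|h\|\,K(z,z)^{1/2}\lesssim\|h\|\,|\rho(z)|^{-\nu/2},\qquad h\in\HH .
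\end{equation}

Fix $p$, $\Phi$ and $w$ as in Section 2.1, and set $r:=|\Phi|^{1/2}$. By \eqref{support}, $|z-p|\lesssim r(z)$ on $\bar\Omega$. By \eqref{dPhi}, near $p$ the boundary is a smooth graph over the variables $w_1,\dots,w_{n-1},\operatorname{Im}w_n$. Hence
\begin{equation}\label{vol}
|w^\alpha|\lesssim r^{[\alpha]}\ \text{ on }\bar\Omega,\qquad \mu\{r\le t\}\lesssim t^{2\nu}\ \text{ for }t>0 .
\end{equation}
Consequently, $r^a\in L^2$ whenever $a>-\nu$.

\begin{Lm}\label{taylor}
There is $\varepsilon>0$ with the following property. If $z\in\bar\Omega\setminus\{p\}$, $\zeta\in\bar\Omega$ and $r(\zeta)\le\varepsilon r(z)$, then for all $\alpha\in\Z_+^n$ and $M\in\Z_+$,
\begin{equation}\label{der}
|\bar\partial_\zeta^\alpha K(z,\zeta)|\lesssim r(z)^{-2\nu-[\alpha]},
\end{equation}
\begin{equation}\label{rem}
\Bigl|K(z,\zeta)-\sum_{[\alpha]<M}K_\alpha(z)\,\overline{w(\zeta)^\alpha}\Bigr|\lesssim r(\zeta)^M\,r(z)^{-2\nu-M}.
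\end{equation}
\end{Lm}

\begin{proof}
Put $t:=r(z)$. By \eqref{dPhi} and Theorem \ref{FBS}\,(2), $\Phi(z)=2\kappa\psi(z,p)+O(|z-p|^2)$. Both $|\Phi(z)|$ and $|\psi(z,p)|$ dominate $|z-p|^2$. Hence $|\psi(z,p)|$ is comparable to $t^2$.

For $\eta$ in a small ball $|\eta|\le\varepsilon_0$ of $\Co^n$, let $\zeta(\eta)$ be the point near $p$ with coordinates $w=(t\eta_1,\dots,t\eta_{n-1},t^2\eta_n)$. Define
\[
\Psi(\eta):=t^{-2}\psi(z,\zeta(\eta)).
\]
Each derivative of $\Psi$ of positive order is bounded uniformly in $z$. Indeed, a differentiation in $\eta_n$ or $\bar\eta_n$, or any two differentiations, produce a factor $t^2$. It remains to consider one differentiation in $\eta_j$ or $\bar\eta_j$ with $j<n$. It produces a factor $t$ and a first derivative of $\psi$ which vanishes at $(p,p)$, by \eqref{dPhi} and Theorem \ref{FBS}\,(2). That derivative is $O(|z-p|+|\zeta(\eta)-p|)=O(t)$.

Now $|\Psi(0)|$ is comparable to $1$ and $\re\Psi(0)\ge0$. So we can choose $\varepsilon_0$, independently of $z$, such that $|\Psi(\eta)-\Psi(0)|\le\frac12|\Psi(0)|$ for $|\eta|\le\varepsilon_0$. Then
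\[
k(\eta):=t^{2\nu}\,(A\psi^{-\nu}+B\log\psi)(z,\zeta(\eta))
\]
is smooth on this ball. It is bounded uniformly in $z$, and so is each of its derivatives.

Let $\zeta\in\bar\Omega$ and $\lambda:=r(\zeta)/t\le\varepsilon$. For small $\varepsilon$ we have $\zeta=\zeta(\eta)$ with $|\eta|\le\varepsilon_0$, and $|\eta^\alpha|\lesssim\lambda^{[\alpha]}$ by \eqref{vol}. The bounds for the derivatives of $k$ now give \eqref{der}.

Since $K(z,\cdot)$ is antiholomorphic in $\Omega$, the Taylor series of $k$ at $0$ contains only the monomials $\bar\eta^\alpha$. Expand $k$ to order $M-1$. The remainder is $O(|\eta|^M)=O(\lambda^M)$, and so are the terms with $[\alpha]\ge M$. This is \eqref{rem}.
\end{proof}

\subsection{Multiplication by Powers of Support Functions}
Let $f=\prod_j\Phi_j^{b_j}$ be a finite product of powers of support functions, with all $b_j>0$. For $\delta>0$ put $f_\delta:=\prod_j(\Phi_j+\delta)^{b_j}$. As $\re\Phi_j\ge0$, we have
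\begin{equation}\label{approx}
1/f_\delta\in A(\Omega),\qquad |f/f_\delta|\le 1,\qquad f/f_\delta\to1\ \text{ a.e. as }\delta\to0 .
\end{equation}

\begin{Lm}\label{dense}
The subspace $f\HH$ is dense in $\HH$. If $y\in\HH$ and $y/f\in L^2$, then $y/f\in\HH$.
\end{Lm}

\begin{proof}
For $y\in\HH$ we have $y/f_\delta\in\HH$. By dominated convergence, $fy/f_\delta\to y$ in $L^2$. If $y/f\in L^2$, then likewise $y/f_\delta\to y/f$.
\end{proof}

For small $t>0$ let $q_t\in\Omega$ be the point near $p$ with coordinates $w=(0,\dots,0,t)$.

\begin{Lm}\label{vanish}
Let $f=\Phi^\beta$ and $[\alpha]<2\beta-\nu$. Then
\begin{itemize}
\item[(a)] $\partial^\alpha(fh)(q_t)\to0$ as $t\to0$, for every $h\in\HH$;
\item[(b)] $fK_\alpha\in\HH$ and $\bar fK_\alpha\in\HH^\perp$.
\end{itemize}
\end{Lm}

\begin{proof}
By \eqref{dPhi}, $\rho=-\kappa^{-1}\re w_n+O(|w|^2)$. Hence, for a small fixed $c>0$ and all small $t$, the polydisk
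\[
D_t:=\{|w_j|\le c\sqrt t\ \text{ for }j<n,\quad |w_n-t|\le ct\}
\]
lies in $\Omega$, and both $|\rho|$ and $|\Phi|$ are comparable to $t$ on it. By \eqref{growth} and the Cauchy estimates on $D_t$,
\[
|\partial^\alpha(fh)(q_t)|\lesssim\|h\|\,t^{(2\beta-\nu-[\alpha])/2}.
\]
This proves (a).

Set $K_{\alpha,t}(z):=\frac1{\alpha!}\bar\partial^\alpha_\zeta K(z,q_t)$. Then $K_{\alpha,t}\in\HH$, and $\langle h,K_{\alpha,t}\rangle=\frac1{\alpha!}\partial^\alpha h(q_t)$ for $h\in\HH$. We claim that, uniformly in $t$,
\[
|K_{\alpha,t}(z)|\lesssim r(z)^{-2\nu-[\alpha]},\qquad z\in\bar\Omega\setminus\{p\}.
\]
If $\sqrt t\le\varepsilon r(z)$, this is \eqref{der}. Otherwise $r(z)\lesssim\sqrt t$, while \eqref{crude} and the Cauchy estimates on $D_t$ give $|K_{\alpha,t}(z)|\lesssim t^{-\nu-[\alpha]/2}$. The claim follows.

Thus $|fK_{\alpha,t}|\lesssim r^{2\beta-2\nu-[\alpha]}$, and the right side is in $L^2$. Since $K_{\alpha,t}\to K_\alpha$ pointwise, we get $fK_{\alpha,t}\to fK_\alpha$ and $\bar fK_{\alpha,t}\to\bar fK_\alpha$ in $L^2$. The first limit lies in $\HH$. For the second, part (a) gives
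\[
\langle h,\bar fK_\alpha\rangle=\lim_{t\to0}\langle fh,K_{\alpha,t}\rangle=0,\qquad h\in\HH.\qedhere
\]
\end{proof}

\subsection{Linear Independence}
The proof of the next lemma follows Bell \cite{B}.

\begin{Lm}\label{indep}
For distinct $p_1,\dots,p_m\in\partial\Omega$, the functions $K_{j,\alpha}$, $1\le j\le m$, $\alpha\in\Z_+^n$, are linearly independent.
\end{Lm}

\begin{proof}
Choose $a_1,\dots,a_n\in C^\infty(\bar\Omega)$ with $\sum_k a_k\rho_{\bar z_k}=1$ near $\partial\Omega$, and put $Lu:=\sum_k\partial(a_ku)/\partial\bar z_k$. Let $g,u\in C^\infty(\bar\Omega)$ with $g$ holomorphic. The divergence theorem gives
\begin{equation}\label{div}
\int_\Omega g\,Lu\,dV=\int_{\partial\Omega}gu\,|\nabla\rho|^{-1}\,d\sigma ,
\end{equation}
where $dV$ and $d\sigma$ are the volume and surface measures.

For smooth $b$ and $k\ge1$, the function $L(\rho^kb)-k\rho^{k-1}b$ is a smooth multiple of $\rho^k$. Given $b_0,b_1\in C^\infty(\bar\Omega)$ and $s\in\Z_+$, we can therefore add successive terms $\rho^kb$ to $b_0$ and obtain a function $u$ with $u=b_0$ on $\partial\Omega$ and $Lu=b_1+O(|\rho|^s)$.

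Let $h$ be a holomorphic polynomial. In case (H), take $b_0=|\nabla\rho|\,\bar h$, $b_1=0$ and $v:=Lu$. In case (B), take $b_0=0$, $b_1=\bar h$ and $v:=\bar h-Lu$. In both cases $v=O(|\rho|^s)$, and $\langle g,h\rangle=\int_\Omega gv\,dV$ by \eqref{div}. With $g=K(\cdot,\zeta)$ this reads
\[
\overline{h(\zeta)}=\int_\Omega K(z,\zeta)\,v(z)\,dV(z),\qquad\zeta\in\Omega .
\]
By \eqref{crude}, for $|\alpha|\le s-\nu$ we may differentiate under the integral sign and let $\zeta\to p_j$. This yields
\[
\frac1{\alpha!}\,\overline{\partial^\alpha h(p_j)}=\int_\Omega K_{j,\alpha}\,v\,dV .
\]

Suppose a finite sum $\sum c_{j,\alpha}K_{j,\alpha}$ vanishes. Taking $s$ large, we get $\sum c_{j,\alpha}\overline{\partial^\alpha h(p_j)}/\alpha!=0$ for every polynomial $h$. Polynomials have arbitrary finite jets at finitely many points, so all $c_{j,\alpha}$ are zero.
\end{proof}

\subsection{Symbols with Disjoint Singular Sets}
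We write $S\equiv T$ if $S-T$ is compact. It is known that for $g\in C(\bar\Omega)$ the commutator of $P$ with multiplication by $g$ is compact on $L^2$, see \cite{V}, \cite{Ra}, \cite{BM}. Hence
\begin{equation}\label{cont}
T_gT_a\equiv T_{ga}\equiv T_aT_g,\qquad g\in C(\bar\Omega),\ a\in L^\infty(X).
\end{equation}

\begin{Lm}\label{local}
Let $a$ and $b$ be bounded functions, continuous on $\bar\Omega\setminus E_a$ and $\bar\Omega\setminus E_b$ respectively, where $E_a,E_b$ are disjoint finite sets. Then $T_aT_b\equiv T_{ab}$.
\end{Lm}

\begin{proof}
Take $\chi\in C(\bar\Omega)$ equal to $0$ near $E_a$ and to $1$ near $E_b$. The functions $\chi a$ and $(1-\chi)b$ are continuous. By \eqref{cont},
\[
T_{ab}\equiv T_{\chi a}T_b+T_aT_{(1-\chi)b}\equiv T_aT_\chi T_b+T_aT_{1-\chi}T_b=T_aT_b.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{one}}

\subsection{Construction of a Right Inverse}
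Suppose that $\beta>0$ is not critical. Put
\[
f:=\Phi^\beta,\qquad s:=2\beta,\qquad u:=u_\beta=\bar f/f,
\]
so that $|f|=r^s$. Let $M$ be the least element of $\Z_+$ with $M>s-\nu$. Since $s-\nu\notin\Z_+$, the conditions $[\alpha]<M$ and $[\alpha]<s-\nu$ are equivalent. By Lemma \ref{vanish},
\[
E:=\operatorname{span}\{fK_\alpha\,:\,[\alpha]<M\}
\]
is a subspace of $\HH$. Define a linear map $Q$ from the dense subspace $\bar fL^2$ of $L^2$ to $\HH$ by
\begin{equation}\label{Q}
Q(\bar fv):=fPv-\sum_{[\alpha]<M}\langle v,w^\alpha\rangle\, fK_\alpha,\qquad v\in L^2 .
\end{equation}

\begin{Prop}\label{bounded}
The map $Q$ extends to a bounded operator $L^2\to\HH$.
\end{Prop}

\begin{proof}
For $j\in\Z$ let $X_j:=\{z\in X:2^{-j-1}<r(z)\le2^{-j}\}$, and let $\chi_j$ denote multiplication by the indicator function of $X_j$. We show that, for some $\tau>0$,
\begin{equation}\label{blocks}
\|\chi_iQ\chi_j\|\lesssim 2^{-\tau|i-j|}.
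\end{equation}
Write $a:=2^{-i}$ and $b:=2^{-j}$. By \eqref{vol}, $\mu(X_i)^{1/2}\lesssim a^\nu$ and $\mu(X_j)^{1/2}\lesssim b^\nu$. Fix an integer $k_0\ge2$ with $2^{1-k_0}\le\varepsilon$, where $\varepsilon$ is as in Lemma \ref{taylor}.

If $|i-j|\ge k_0$, the sets $X_i$ and $X_j$ are at a positive distance from each other. Then $\chi_iP\chi_j$ is the integral operator with kernel $K$ on $X_i\times X_j$. (In case (H) this follows by passing to boundary values, as $K$ is continuous off the boundary diagonal.)\smallskip

{\em Case 1: $j-i\ge k_0$.} Here $\chi_iQ\chi_j$ has the kernel
\[
\frac{f(z)}{\overline{f(\zeta)}}\Bigl(K(z,\zeta)-\sum_{[\alpha]<M}K_\alpha(z)\overline{w(\zeta)^\alpha}\Bigr),\qquad z\in X_i,\ \zeta\in X_j .
\]
By \eqref{rem}, its Hilbert--Schmidt norm is at most a constant times
\[
(a/b)^s\,b^Ma^{-2\nu-M}\,a^\nu b^\nu=(b/a)^{M+\nu-s}.
\]
The exponent $M+\nu-s$ is positive.\smallskip

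{\em Case 2: $j-i<k_0$.} Now $a\lesssim b$, and we estimate the terms of \eqref{Q} separately. By \eqref{vol} and by \eqref{der} with $\zeta=p$, the term indexed by $\alpha$ contributes an operator of rank at most one and of norm
\[
\|\chi_ifK_\alpha\|\cdot\|\chi_jw^\alpha/f\|\lesssim a^{s-\nu-[\alpha]}\,b^{[\alpha]-s+\nu}=(a/b)^{s-\nu-[\alpha]}.
\]
The exponent $s-\nu-[\alpha]$ is positive. The first term of \eqref{Q} contributes the operator $\chi_if P\bar f^{-1}\chi_j$. Since $\|P\|=1$, its norm is at most a constant times $(a/b)^s$, and $s>0$.\smallskip

The two cases prove \eqref{blocks}. By Young's inequality for sequences, \eqref{blocks} gives $\|Qy\|\lesssim\|y\|$ for all $y$ supported in finitely many of the sets $X_j$.

For general $y=\bar fv$, let $v_k$ be the truncation of $v$ to $\{r>2^{-k}\}$. Then $\bar fv_k\to y$ in $L^2$, and $Q(\bar fv_k)\to Qy$ by \eqref{Q}. So the estimate holds on all of $\bar fL^2$.
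\end{proof}

\subsection{Proof of Part (a)}
By Lemma \ref{vanish}\,(b), $T_u(fK_\alpha)=P(\bar fK_\alpha)=0$ for $[\alpha]<M$. Thus $E\subset\ker T_u$. Together with \eqref{Q} and \eqref{alg}, this gives
\[
T_uQ(\bar fv)=P(\bar fPv)=P(\bar fv),\qquad v\in L^2 .
\]
By continuity, $T_uQ=P$ on $L^2$. Hence $T_u$ is surjective.

To find the kernel we establish two more properties of $Q$. The first is
\begin{equation}\label{prop1}
Qy=0\qquad\text{for all }y\in\HH^\perp .
\end{equation}
Indeed, with $f_\delta$ as in \eqref{approx}, the function $v_\delta:=y/\bar f_\delta$ lies in $\HH^\perp$. Since $w^\alpha\in\HH$, formula \eqref{Q} gives $Q(\bar fv_\delta)=0$. As $\bar fv_\delta\to y$ in $L^2$, we obtain \eqref{prop1}.

The second is
\begin{equation}\label{prop2}
Q(ux)-x\in E\qquad\text{for all }x\in\HH .
\end{equation}
If $x=fh$ with $h\in\HH$, then $ux=\bar fh$, and \eqref{prop2} follows at once from \eqref{Q}. Such $x$ are dense in $\HH$ by Lemma \ref{dense}. The space $E$ is finite-dimensional, hence closed, so \eqref{prop2} holds in general.

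Now let $x\in\ker T_u$, that is, $ux\in\HH^\perp$. Then \eqref{prop1} and \eqref{prop2} give $x\in E$. So $\ker T_u=E$. By Lemma \ref{indep}, the functions $fK_\alpha$ with $[\alpha]<M$ form a basis of $E$, and there are $N(s-\nu)$ of them.\qed

\subsection{Proof of Part (b)}
By \eqref{ubeta}, the map $\beta\mapsto T_{u_\beta}$ is continuous in the operator norm. Suppose that $2\beta_0-\nu=k\in\Z_+$ and $T_{u_{\beta_0}}$ is Fredholm. Then $\ind T_{u_\beta}$ is constant for $\beta$ near $\beta_0$.

By part (a), this index equals $\#\{\alpha:[\alpha]<k\}$ for $\beta$ slightly less than $\beta_0$. It equals $\#\{\alpha:[\alpha]\le k\}$ for $\beta$ slightly greater than $\beta_0$. These numbers differ, because $n\ge2$ and so $[(k,0,\dots,0)]=k$. This contradiction proves (b).\qed

\section{Proofs of Theorems \ref{index} and \ref{defect}}

\begin{proof}[Proof of Theorem \ref{index}]
Let $T_j$ be the Toeplitz operator whose symbol is the $j$th factor of \eqref{phi}. By Lemma \ref{local}, the operators $T_j$ commute modulo compact operators, and $T_\varphi\equiv T_1\cdots T_m$.

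In the Calkin algebra, a product of commuting elements is invertible exactly when each factor is. So $T_\varphi$ is Fredholm if and only if every $T_j$ is, and then $\ind T_\varphi=\sum_j\ind T_j$. It remains to apply Theorem \ref{one} to $T_j$ if $\beta_j>0$, and to $T_j^*$ if $\beta_j<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{defect}]
Put
\[
f_+:=\prod_{\beta_j>0}\Phi_j^{\beta_j},\qquad f_-:=\prod_{\beta_j<0}\Phi_j^{-\beta_j},\qquad \varphi_+:=\bar f_+/f_+ .
\]
Then $\bar f_-\varphi=\varphi_+f_-$, so $T_{\bar f_-}T_\varphi=T_{\varphi_+}T_{f_-}$ by \eqref{alg}. The operator $T_{\bar f_-}=T_{f_-}^*$ is injective by Lemma \ref{dense}. Hence
\begin{equation}\label{ker}
\ker T_\varphi=\{x\in\HH\,:\,f_-x\in\ker T_{\varphi_+}\}.
\end{equation}

We first determine $\ker T_{\varphi_+}$. By \eqref{alg}, $T_{\bar f_+}T_{\bar\varphi_+}=T_{f_+}$. The right side is injective, so $T_{\varphi_+}^*=T_{\bar\varphi_+}$ is injective. Theorem \ref{index} then gives $\dim\ker T_{\varphi_+}=\#J_+$.

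For $(j,\alpha)\in J_+$ we can write $f_+=g\,\Phi_j^{\beta_j}$ with $g\in A(\Omega)$. By Lemma \ref{vanish}\,(b), $f_+K_{j,\alpha}\in\HH$ and $\bar f_+K_{j,\alpha}\in\HH^\perp$. That is, $f_+K_{j,\alpha}\in\ker T_{\varphi_+}$. By Lemma \ref{indep} these $\#J_+$ functions are linearly independent. Therefore
\[
\ker T_{\varphi_+}=\{f_+F\,:\,F\in V\},\qquad V:=\operatorname{span}\{K_{j,\alpha}\,:\,(j,\alpha)\in J_+\}.
\]

Let $F\in V$ and $y:=f_+F$. This function is smooth up to the boundary near each $p_k$ with $\beta_k<0$. We claim that
\begin{equation}\label{divis}
y\in f_-\HH\quad\Longleftrightarrow\quad\partial^\gamma y(p_k)=0\ \text{ for all }(k,\gamma)\in J_- .
\end{equation}
If $y\in f_-\HH$, then $y\in\Phi_k^{|\beta_k|}\HH$ for each such $k$. The derivatives in question vanish by Lemma \ref{vanish}\,(a).

Conversely, suppose that they vanish. Let $M_k$ be the least element of $\Z_+$ exceeding $2|\beta_k|-\nu$, and let $r_k:=|\Phi_k|^{1/2}$. As $\beta_k$ is not critical, $\partial^\gamma y(p_k)=0$ for all $\gamma$ with $[\gamma]<M_k$. Taylor's formula and \eqref{vol} give $|y|\lesssim r_k^{M_k}$ near $p_k$. So $|y/f_-|\lesssim r_k^{M_k-2|\beta_k|}$ there, and this exponent exceeds $-\nu$. Hence $y/f_-\in L^2$, and $y/f_-\in\HH$ by Lemma \ref{dense}. This proves \eqref{divis}.

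The function $f_+$ is holomorphic and nonzero near each $p_k$ with $\beta_k<0$. By the Leibniz rule, we may replace $y$ by $F$ on the right side of \eqref{divis}. The resulting condition says that the vector of coefficients of $F$ lies in the kernel of $\mathbf K$. In view of \eqref{ker},
\[
\dim\ker T_\varphi=\#J_+-\rank\mathbf K.
\]
The formula for the cokernel follows, since $\ind T_\varphi=\#J_+-\#J_-$ by Theorem \ref{index}.
\end{proof}

\section{Proofs of Corollaries \ref{all} and \ref{pairs}}

\begin{proof}[Proof of Corollary \ref{all}]
For $l=0$ take the symbol $1$. Otherwise, choose $|l|$ distinct points $p_j\in\partial\Omega$, lying in $U$ in case (b), and support functions $\Phi_j$ at these points. Fix $\beta$ with $\nu<2\beta<\nu+1$, and put $\beta_j:=\operatorname{sgn}(l)\,\beta$. Define $\varphi$ by \eqref{phi}. One of the sets $J_\pm$ is empty and the other has $|l|$ elements. So (a) follows from Theorems \ref{index} and \ref{defect}.

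For (b), write $\varphi=e^{iv}$ with $v:=-2\sum_j\beta_j\arg\Phi_j$. Take a real function $\chi\in C_c^\infty(U)$ equal to $1$ near all $p_j$. For $0\le t\le1$, the function $g_t:=e^{it(\chi-1)v}$ is unimodular and continuous on $\bar\Omega$. By \eqref{cont}, $T_{g_t}$ is Fredholm and $T_{g_t\varphi}\equiv T_{g_t}T_\varphi$. Thus $t\mapsto T_{g_t\varphi}$ is a norm continuous path of Fredholm operators starting at $T_\varphi$. The symbol $g_1\varphi=e^{i\chi v}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pairs}]
Let $e_1,e_2$ be the first two standard basis vectors of $\Co^n$. Assign the exponent $\beta$ to the points $\omega e_1$ with $\omega^{k+1}=1$, and the exponent $-\beta$ to the points $\omega' e_2$ with $(\omega')^{l+1}=1$. At each of these points $p$ use the support function $1-\langle z,p\rangle$. Since
\[
\prod_{\omega^{k+1}=1}(1-\bar\omega z_1)^\beta=(1-z_1^{k+1})^\beta ,
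\]
and similarly for $z_2$, the symbol \eqref{phi} is the one in the statement.

Here $\#J_+=k+1$ and $\#J_-=l+1$. The entries of $\mathbf K$ are the numbers $K(\omega' e_2,\omega e_1)$. They all equal the same positive constant, because $e_1$ and $e_2$ are orthogonal. Hence $\rank\mathbf K=1$, and the result follows from Theorems \ref{index} and \ref{defect}.
\end{proof}

\end{document}
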